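# A short proof that the stability of a heteroclinic network is not determined by that of its cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro and Lohse showed that a heteroclinic network of two cycles in ℝ⁴ may or may not be predominantly asymptotically stable, whether one of its cycles has this property or neither does. We give a self-contained proof that uses no stability indices and no linearization theorem. Under their standing assumptions, stability is decided by the position of three explicit numbers relative to one explicit interval. Their theorem follows from a table with four rows. We also give short proofs of their theorems on stability indices and of their classification of two-cycle networks.

## 1. Introduction

### Setting

Let $f$ be a $C^2$ vector field on $\mathbb R^4$ that commutes with the four coordinate reflections. A *Kirk–Silber network* [8], or network of type $(B_3^-,B_3^-)$, consists of:

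- hyperbolic equilibria $\xi_1,\dots,\xi_4$, with $\xi_i$ on the positive $x_i$-axis;
- connections $\gamma_{ij}$ from $\xi_i$ to $\xi_j$ for $ij=12,23,31,24,41$. Each $\gamma_{ij}$ lies in the coordinate plane $P_{ij}$, in which $\xi_i$ is a saddle and $\xi_j$ is a sink.

The network $X$ is the union of the cycles $C_k:\xi_1\to\xi_2\to\xi_k\to\xi_1$ for $k=3,4$. Throughout, $\{k,l\}=\{3,4\}$. As usual, cycles and networks include their symmetric copies, so we may work in the positive orthant.

By symmetry, $Df(\xi_i)=\operatorname{diag}(\lambda_{i1},\dots,\lambda_{i4})$. Write $e_{ij}=\lambda_{ij}$ for the five connections and $c_{ij}=-\lambda_{ij}$ for the other pairs $i\ne j$. These numbers are positive, except that $c_{34}$ and $c_{43}$ may have either sign.

For a compact invariant set $Y$, let $B_\varepsilon(Y)$ be its $\varepsilon$-neighbourhood. Let $\mathcal B_\delta(Y)$ be the set of points whose forward orbits stay in $B_\delta(Y)$ and converge to $Y$. The set $Y$ is *predominantly asymptotically stable* (p.a.s.) [1, 11] if there is a set $N$ such that

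- $\operatorname{vol}(N\cap B_\varepsilon(Y))/\operatorname{vol}B_\varepsilon(Y)\to1$ as $\varepsilon\to0$;
- for every $\delta>0$ there is $\varepsilon>0$ with $N\cap B_\varepsilon(Y)\subset\mathcal B_\delta(Y)$.

The main result of Castro and Lohse [2, Section 6, completed by Theorem 6.1] is that every possible stability combination occurs. We prove it in the following form.

**Theorem 1.** *The cycles $C_3$ and $C_4$ are never both p.a.s. Each of the remaining combinations occurs:*

1. *one cycle is p.a.s., and the network is p.a.s.;*
2. *one cycle is p.a.s., and the network is not;*
3. *neither cycle is p.a.s., and the network is p.a.s.;*
4. *neither cycle is p.a.s., and the network is not.*

*Each combination holds for all Kirk–Silber networks whose eigenvalues lie in a certain nonempty open set, and is realized by a polynomial vector field. These open sets satisfy Assumptions 1 and 2 of [2].*

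### Previous proofs

Kirk and Silber [8] analysed the network by return maps when $c_{34},c_{43}>0$. The proof of Theorem 1 in [2] has four layers:

- local and return maps built from the linearized flow;
- Podvigina and Ashwin's formulas for the stability indices of a cycle [11];
- case-by-case computations of the network's indices, using preimages of cusps;
- Lohse's theorem [10] that, when the indices exist and are nonzero, p.a.s. is equivalent to their positivity.

Garrido-da-Silva and Castro [5] later systematized the index computation for cycles, still using linearization and Lohse's theorem. Groothuizen Dijkema, Kirk and Postlethwaite [6] reduced the return maps to a one-dimensional projected map. For this network they assume $c_{34},c_{43}>0$, which excludes the examples of combinations 2 and 4, both in [2] and below. I know of no proof of Theorem 1 that avoids stability indices.

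### What is new

Write $c^\pm=\max(\pm c,0)$, and put

$$
\rho_k=\frac{c_{21}c_{k2}c_{1k}}{e_{2k}e_{k1}e_{12}},\qquad
a_k=\frac{e_{2l}+c_{21}c_{kl}^-/e_{k1}}{e_{2k}},\qquad
b_k=\frac{c_{1l}+e_{12}c_{kl}^+/c_{k2}}{c_{1k}}.
$$

Note that $a_3a_4\ge1$. Define

$$
J=[1/a_4,\;a_3],\qquad s_3=\frac{c_{14}+e_{12}}{c_{13}},\qquad s_4=\frac{c_{14}}{c_{13}+e_{12}}.
$$

**Theorem 2.** *Assume that*

$$
\rho_k>1,\qquad b_k>a_k,\qquad c_{kl}^-<e_{k1}\qquad(k=3,4).\tag{H}
$$

*Then:*

- *$C_3$ is p.a.s. if and only if $1$ and $s_3$ lie strictly to the right of $J$;*
- *$C_4$ is p.a.s. if and only if $1$ and $s_4$ lie strictly to the left of $J$;*
- *$X$ is p.a.s. if and only if none of $1,s_3,s_4$ lies in $J$.*

This single criterion and its direct proof are the new contribution. The criterion treats both signs of $c_{34}$ and $c_{43}$ at once. It needs no non-resonance condition, and it decides the boundary cases in which an index is zero.

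Assumptions 1 and 2 of [2] amount to (H) together with $e_{24}<e_{23}$ and $|c_{kl}|<e_{k1}$. Indeed, they require four quantities, called $\delta,\tilde\delta,\tau,\tilde\tau$ there, to be positive. Up to positive factors these are

$$
\frac{c_{1l}}{c_{1k}}-\frac{e_{2l}}{e_{2k}}+w_k
\quad\text{and}\quad
\frac{c_{1l}}{c_{1k}}-\frac{e_{2l}}{e_{2k}}+\rho_kw_k,
\qquad w_k=\frac{e_{12}c_{kl}}{c_{1k}c_{k2}}.
$$

When $\rho_k>1$, the smaller of the two is $b_k-a_k$.

The proof rests on two observations. First, at most points near a connection the two small coordinates are comparable, so only one kind of orbit per connection need be followed. Second, under (H), the fate of an orbit is settled during its first lap.

Logarithmic coordinates are classical in this subject [4, 7]. The competition between $x_3$ and $x_4$ at $\xi_2$ is the idea of [8], and the ratio of the logarithms is essentially the variable of [6]. Lemma 3 is an index-free counterpart of Lohse's theorem.

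Sections 2–5 contain the whole proof of Theorems 1 and 2 and use only elementary ODE theory. Sections 6 and 7 recover the other theorems of [2].

## 2. It suffices to follow balanced points

We write $x\to p$ for a sequence in the open positive orthant with limit $p$. The symbol $O(1)$ means "bounded along the sequence".

The sequence is *captured* by $Y$ if, for every $\delta>0$, all but finitely many of its terms lie in $\mathcal B_\delta(Y)$. If $p\in\gamma_{ij}$, the two coordinates other than $x_i,x_j$ are called *normal*. The sequence is *balanced* if the ratio of its normal coordinates is bounded away from $0$ and $\infty$.

**Lemma 3.** *Let $Y$ be $C_3$, $C_4$ or $X$.*

(a) *If every balanced sequence on every connection of $Y$ is captured by $Y$, then $Y$ is p.a.s.*

(b) *If on some connection of $Y$ no balanced sequence is captured by $Y$, then $Y$ is not p.a.s.*

*Proof.* The connections have finite length, since the equilibria are hyperbolic. Hence $B_\varepsilon=B_\varepsilon(Y)$ has volume of order $\varepsilon^3$.

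(a) Fix $\delta,\eta>0$, and cut an arc of length $\eta$ from each end of each connection. Discard the points within $\varepsilon$ of these end arcs. Among the points within $\varepsilon$ of the remaining compact arcs, discard those with a normal coordinate below $\eta\varepsilon$. For $\varepsilon<\eta$, the discarded volume is $O(\eta\varepsilon^3)$.

For small $\varepsilon$, all other points of $B_\varepsilon$ lie in $\mathcal B_\delta$. Otherwise we could extract a balanced sequence that is not captured. Since $\eta$ is arbitrary, the fraction of $B_\varepsilon$ outside $\mathcal B_\delta$ tends to zero.

Choose $\varepsilon_n\downarrow0$ so that, for $\delta=1/n$, this fraction is at most $2^{-n}$ whenever $\varepsilon\le\varepsilon_n$. Let $N$ be the complement of $\bigcup_n(B_{\varepsilon_n}\setminus\mathcal B_{1/n})$. Then $N\cap B_{\varepsilon_n}\subset\mathcal B_{1/n}$. The basins are nested, so for $\varepsilon_{m+1}<\varepsilon\le\varepsilon_m$ the fraction of $B_\varepsilon$ outside $N$ is at most $\sum_{n\ge m}2^{-n}$.

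(b) Fix a compact arc of the connection. Let $S_\varepsilon$ be the product of its $\varepsilon/2$-neighbourhood in its plane with the square $[\varepsilon/4,\varepsilon/2]^2$ in the normal coordinates. The fraction of $B_\varepsilon$ occupied by $S_\varepsilon$ is bounded below. If $Y$ were p.a.s., then $N$ would meet $S_\varepsilon$ for all small $\varepsilon$. This would give a captured balanced sequence. ∎

## 3. Passing an equilibrium

Call $u_m=-\log x_m$ the *depth* of the coordinate $x_m$. By symmetry $f_m=x_mg_m$, with $g_m$ of class $C^1$. Thus $\dot u_m=-g_m$, and $g_m(\xi_i)=\lambda_{im}$ for $m\ne i$.

Let $U_i$ be the cube $|x-\xi_i|_\infty\le r$. With $z=x-\xi_i$ we have $\dot z_m=\lambda_{im}z_m+O(|z|^2)$. We can therefore fix $r$ so small that the cubes are disjoint and the following hold in $U_i$:

- $g_m$ has the sign of $\lambda_{im}$ for $m\ne i$;
- orbits leave only through faces $x_m=r$ with $\lambda_{im}>0$;
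- the bounded function $V=\sum_m\operatorname{sign}(\lambda_{im})|z_m|$ satisfies $\dot V\ge c|z|$ for almost all times, with $c>0$.

The last property bounds $\int|z|\,dt$ uniformly over all orbit segments in $U_i$. Since $g_m$ is Lipschitz there,

$$
\int|g_m-\lambda_{im}|\,dt\le\text{const}\qquad(m\ne i).\tag{1}
$$

**Lemma 4.** *Let $\gamma_{hi}$ be a connection, and let $j,n$ be the other two indices. Let $x\to p$, where $p\in P_{hi}$ is attracted to $\xi_i$. Let $x'$ be the point where the orbit of $x$ first leaves $U_i$.*

(a) *For $m\ne i$,*

$$
u_m(x')=u_m(x)-\lambda_{im}T+O(1),\qquad T=\min_{\nu:\ \lambda_{i\nu}>0}\frac{u_\nu(x)}{\lambda_{i\nu}}.
$$

(b) *Suppose that $\gamma_{ij}$ is a connection and $u_n(x')\to\infty$. Then $x'$ tends to the point $p_{ij}$ where $\gamma_{ij}$ first leaves $U_i$. The orbit segments from $x$ to $x'$ accumulate only on the forward orbit of $p$, on $\xi_i$, and on $\gamma_{ij}$.*

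*Proof.* (a) After a fixed time, the orbit of $p$ is in the interior of $U_i$, and hence so is that of $x$. Until then $x_j$ and $x_n$ stay small, and all depths change by $O(1)$. In $U_i$ the expanding coordinates grow exponentially, so the orbit leaves at some time $t$. By (1),

$$u_m(x')=u_m(x)-\lambda_{im}t+O(1).$$

At $x'$ every expanding coordinate has depth at least $-\log r$, and one has exactly that depth. Hence $t=T+O(1)$. In particular $t\to\infty$.

(b) Let $q$ be a limit of points on the segments. If these points are reached in bounded time, then $q$ lies on the forward orbit of $p$.

Otherwise the whole backward orbit of $q$ lies in $U_i$. Also $q_n=0$, because $x_n$ is monotone in $U_i$ and tends to zero at both ends of the passage. So $q$ lies on the local unstable manifold of $\xi_i$ within the invariant hyperplane $x_n=0$. In the orthant, this manifold consists of $\xi_i$ and the initial arc of $\gamma_{ij}$. Its only point on an exit face is $p_{ij}$. ∎

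## 4. One lap decides

Define the *lead* of $C_k$ by

$$
A_k=u_l-a_ku_k\ \text{ near }\gamma_{12},\qquad
D_k=u_l-\frac{c_{kl}^-}{e_{k1}}u_1\ \text{ near }\gamma_{2k}.
$$

We apply Lemma 4 at the three nodes of $C_k$. Primes denote values at the exit, and $\approx$ denotes equality up to $O(1)$. The two coordinates in the plane of the incoming connection start with bounded depth.

**At $\xi_2$.** Suppose that $T=u_k/e_{2k}$, as is the case if $A_k\ge0$. Then

$$
u_k'\approx0,\qquad u_1'\approx\frac{c_{21}}{e_{2k}}u_k,\qquad u_l'\approx u_l-\frac{e_{2l}}{e_{2k}}u_k,\qquad\text{so}\quad D_k'\approx A_k.\tag{2}
$$

If $u_l'\to\infty$, and in particular if $A_k\to\infty$, then $x'\to p_{2k}$.

**At $\xi_k$.** If $D_k\to\infty$, then $T=u_1/e_{k1}$, and

$$
u_2'\approx\frac{c_{k2}}{e_{k1}}u_1,\qquad u_l'\approx D_k+\frac{c_{kl}^+}{c_{k2}}u_2',\qquad x'\to p_{k1}.\tag{3}
$$

Suppose instead that $D_k$ is bounded above. Since $u_l\to\infty$, we must have $c_{kl}<0$. Then $T\approx u_l/|c_{kl}|$ and $u_l'\approx0$. So $x_3'$ and $x_4'$ are both bounded away from zero. As $X\subset\{x_3x_4=0\}$, the sequence is not captured by $X$.

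**At $\xi_1$, arriving along $\gamma_{k1}$.** Here $T=u_2/e_{12}$, so

$$
u_k'\approx\frac{c_{1k}}{e_{12}}u_2,\qquad u_l'\approx u_l+\frac{c_{1l}}{e_{12}}u_2,\qquad x'\to p_{12}.\tag{4}
$$

Now let $x\to p$, where $p$ lies in the open quadrant of $P_{12}$ and is attracted to $\xi_2$. If $A_k\to\infty$, the orbits make a *lap* round $C_k$: they leave $U_2$, $U_k$ and $U_1$ in turn, ending at points $x^*\to p_{12}$. Composing (2)–(4) gives $u_l^*\approx A_k+b_ku_k^*$, and

$$
u_k^*\approx\rho_ku_k,\qquad A_k^*\approx A_k+(b_k-a_k)u_k^*.\tag{5}
$$

Under (H), each lap therefore increases both the depth and the lead.

**Lemma 5.** *Let $x\to p\in\gamma_{12}$.*

(a) *If $\rho_k>1$, $b_k>a_k$ and $A_k\to\infty$, then the sequence is captured by $C_k$.*

(b) *If the sequence is captured by $X$, then $\max(A_3,A_4)\to\infty$. If it is captured by $C_k$, then $A_k\to\infty$.*

*Proof.* (a) Fix $\delta>0$. Since $\xi_2$ is a sink in $P_{12}$, there is a small closed disc $\Delta\subset P_{12}$ about $p_{12}$ whose forward orbits converge to $\xi_2$ and stay within $\delta/2$ of $\gamma_{12}$. Put

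$$R_M=\{x:(x_1,x_2)\in\Delta,\ u_k\ge M,\ A_k\ge M\}.$$

For large $M$, every point of $R_M$ makes a lap inside $B_\delta(C_k)$ and returns to $R_M$, with $u_k$ and $A_k$ each larger by at least $1$. Otherwise a convergent sequence of counterexamples, with $M\to\infty$, would contradict (5) or Lemma 4(b).

An orbit starting in $R_M$ thus makes infinitely many laps, along which $u_k,A_k\to\infty$. Apply Lemma 4(b) to convergent subsequences of its returns. It shows first that the returns tend to $p_{12}$, and then that the laps converge to $C_k$. Hence $R_M\subset\mathcal B_\delta(C_k)$.

All but finitely many terms of the given sequence reach $R_M$ after one lap inside $B_\delta(C_k)$. This proves (a).

(b) Suppose that $A_3$ and $A_4$ are bounded above along a subsequence. Refining it, we may assume that (2) applies with a fixed $k$, and that $u_l'$ either is bounded or tends to infinity. In the first case, $x_3'$ and $x_4'$ are bounded away from zero. In the second, $x'\to p_{2k}$ with $D_k'$ bounded above. In neither case is the subsequence captured by $X$.

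If the sequence is captured by $C_k$, then no subsequence has $A_l\to\infty$, since its orbits would visit $U_l$. So $A_k\to\infty$. ∎

Under (H), this settles capture on all five connections:

- On $\gamma_{12}$, a sequence is captured by $C_k$ exactly when $A_k\to\infty$. It is captured by $X$ exactly when $\max(A_3,A_4)\to\infty$; for sufficiency, split it according to which lead is larger.
- On $\gamma_{2k}$, capture by $C_k$ and capture by $X$ are both equivalent to $D_k\to\infty$. For sufficiency, (3) and (4) give $A_k^*\approx D_k+(b_k-a_k)u_k^*\to\infty$.
- On $\gamma_{k1}$, a sequence is captured by $C_k$, or by $X$, exactly when its exit sequence (4) is.

## 5. Proofs of the theorems

**Proof of Theorem 2.** Along a balanced sequence, the two normal depths differ by $O(1)$. On $\gamma_{2k}$ this gives $D_k\to\infty$, because $c_{kl}^-<e_{k1}$. These sequences are always captured.

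A balanced sequence on $\gamma_{12}$ has $u_4\approx u_3$. By (4), a balanced sequence on $\gamma_{k1}$ reaches $\gamma_{12}$ with $u_4\approx s_ku_3$.

Consider any sequence on $\gamma_{12}$ with $u_4\approx su_3$. Its leads are

$$A_3\approx(s-a_3)u_3,\qquad A_4\approx(1-a_4s)u_3.$$

So it is captured by $C_3$ exactly when $s>a_3$, by $C_4$ exactly when $s<1/a_4$, and by $X$ exactly when $s\notin J$. Lemma 3 completes the proof. ∎

**Proof of Theorem 1.** Suppose that both cycles were p.a.s., and take the sets $S_\varepsilon$ of Lemma 3 on $\gamma_{12}$. For all small $\varepsilon$, the two sets $N$ would have a common point in $S_\varepsilon$. This gives a sequence captured by both cycles. But each of its orbits leaves $U_2$ with $x_3=r$ or $x_4=r$, whereas $C_4\subset\{x_3=0\}$ and $C_3\subset\{x_4=0\}$. This is a contradiction.

For the examples, take

$$e_{12}=e_{24}=c_{32}=c_{42}=1,\qquad e_{23}=c_{14}=3,\qquad c_{21}=e_{31}=e_{41}=10.$$

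Then $\rho_3=c_{13}/3$ and $\rho_4=3$. Choose the remaining eigenvalues as follows.

| Case | $(c_{13},c_{34},c_{43})$ | $a_3<b_3$ | $a_4<b_4$ | $J$ | $s_3$ | $s_4$ | p.a.s. sets |
|---|---|---|---|---|---|---|---|
| 1 | $(4,9,9)$ | $1/3<3$ | $3<13/3$ | $\{1/3\}$ | $1$ | $3/5$ | $C_3$ and $X$ |
| 2 | $(4,-1,9)$ | $2/3<3/4$ | $3<13/3$ | $[1/3,2/3]$ | $1$ | $3/5$ | $C_3$ only |
| 3 | $(14,9,9)$ | $1/3<6/7$ | $3<23/3$ | $\{1/3\}$ | $2/7$ | $1/5$ | $X$ only |
| 4 | $(14,9,-1)$ | $1/3<6/7$ | $4<14/3$ | $[1/4,1/3]$ | $2/7$ | $1/5$ | none |

Every row satisfies (H), $e_{24}<e_{23}$ and $|c_{kl}|<e_{k1}$. Theorem 2 gives the last column. All the inequalities involved are strict, so they hold on open sets of eigenvalues.

To realize these eigenvalues, use the replicator equation written on the sphere:

$$
\dot x_j=x_j\Big(1-|x|^2+\sum_{i\ne j}\lambda_{ij}x_i^2-Q\Big),\qquad Q=\sum_{i\ne m}\lambda_{im}x_i^2x_m^2.\tag{6}
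$$

The unit sphere is invariant, since $\frac12\frac{d}{dt}|x|^2=(1-|x|^2)(|x|^2+Q)$. The $i$th unit vector is an equilibrium with eigenvalues $-2$ and $\lambda_{ij}$ for $j\ne i$. In each row these four eigenvalues are distinct.

If $\lambda_{ij}>0>\lambda_{ji}$, then in $P_{ij}$

$$\frac{d}{dt}\log\frac{x_j}{x_i}=\lambda_{ij}x_i^2-\lambda_{ji}x_j^2>0.$$

The quarter circle in that plane is therefore a saddle–sink connection from $\xi_i$ to $\xi_j$. This gives all five connections. ∎

*Remark.* Case 2 uses the same mechanism as [2, Theorem 6.1]. The condition $s_4<a_3$ reads $\tilde\tau<a_3$, with $\tilde\tau$ as in [2]. In the arXiv version of that proof, the last inequality is printed in the opposite direction.

## 6. The stability indices

This section is not needed for Theorem 1. It recovers Theorems 5.8, 5.9 and A.1 of [2].

Let $p$ lie on a connection of $Y$, and let $F$ be the fraction of $B_\varepsilon(p)$ that lies in $\mathcal B_\delta(Y)$. The *local stability index* [11] is $\sigma=\sigma_+-\sigma_-$, where

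$$
\sigma_+=\lim_{\delta\to0}\lim_{\varepsilon\to0}\frac{\log(1-F)}{\log\varepsilon},\qquad
\sigma_-=\lim_{\delta\to0}\lim_{\varepsilon\to0}\frac{\log F}{\log\varepsilon},
$$

with $\log0=-\infty$.

Let $u,v$ be the normal depths, in order of increasing subscript, and call $v/u$ the *slope*. Let $L\subset(0,\infty)$ be relatively closed and locally a finite union of intervals, points being allowed. Call $L$ a *loss set* if a sequence $x\to p$ whose slope converges in $(0,\infty)$ is captured exactly when $\operatorname{dist}(v,uL)\to\infty$.

**Lemma 6.** *If $L\ne(0,\infty)$ is a loss set, then*

$$\sigma=\inf_{t\in L}\psi(t)-\inf_{t\in(0,\infty)\setminus L}\psi(t),\qquad\psi(t)=\max(t,1/t)-1.$$

*In particular, $\sigma>0$ if $1\notin L$, and $\sigma=+\infty$ exactly when $L$ is empty.*

*Proof.* Replacing balls by cubes does not affect the exponents. So let the normal coordinates $y=e^{-u}$ and $z=e^{-v}$ range over $(0,\varepsilon)^2$. Slopes outside $[1/K,K]$ occupy a fraction $O(\varepsilon^{K-1})$.

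Consider the other points near $p$. By the definition of a loss set, for each small $\delta$ there is $M$ such that

$$\operatorname{dist}(v,uL)\le1\ \Longrightarrow\ x\notin\mathcal B_\delta(Y)\ \Longrightarrow\ \operatorname{dist}(v,uL)\le M.$$

The second implication holds, with a suitable $M$, for every $\delta$.

Both distance conditions describe finite unions of cusps $\theta^{-1}y^\beta\le z\le\theta y^\alpha$ with $\theta>1$, one for each interval $[\alpha,\beta]$ of $L$ in this range. By integration, such a cusp occupies a fraction of order $\varepsilon^{\min_{[\alpha,\beta]}\psi}$. The same formula holds for the regions between cusps and the corresponding gaps of $L$. Now take $K-1$ larger than both infima, or let $K\to\infty$ if $L$ is empty. ∎

### The indices under (H)

The distance condition is unaffected by bounded errors and is preserved by the linear change (4). Hence Section 4 gives all the loss sets, and Lemma 6 gives all the indices.

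| Connection | Loss set |
|---|---|
| $\gamma_{12}$ | $J$ for $X$; $(0,a_3]$ for $C_3$; $[1/a_4,\infty)$ for $C_4$ |
| $\gamma_{2k}$ | $(0,c_{kl}^-/e_{k1}]$ |
| $\gamma_{31}$ | preimage of the set on $\gamma_{12}$ under $t\mapsto(c_{14}+e_{12}t)/c_{13}$ |
| $\gamma_{41}$ | preimage of the set on $\gamma_{12}$ under $t\mapsto c_{14}/(c_{13}+e_{12}t)$ |

Suppose, as in [2], that $e_{24}<e_{23}$ and $c_{kl}<0$. Then $c_{lk}>0$, since otherwise $1=b_3b_4>a_3a_4\ge1$. Also $c_{1l}/c_{1k}=b_k>a_k$. So the loss sets on $\gamma_{2l}$ and $\gamma_{k1}$ are empty, and the index of $X$ there is $+\infty$. On $\gamma_{2k}$ it is $e_{k1}/|c_{kl}|-1>0$. Two connections remain in each case.

- **$c_{34}<0$.** Assume that $C_3$ has negative index on $\gamma_{12}$ and $C_4$ has positive index on $\gamma_{41}$. This means $a_3>1$ and $s_4<1/a_4$. Since $a_4=e_{23}/e_{24}>1$, the index of $X$ on $\gamma_{12}$ is $1-\min(a_3,a_4)<0$. On $\gamma_{41}$ it is positive. This is [2, Theorem 5.8].
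- **$c_{43}<0$.** Here $a_3=e_{24}/e_{23}<1$, so the index of $X$ on $\gamma_{12}$ is positive. Since $c_{14}/c_{13}<1/a_4$, its loss set on $\gamma_{31}$ is a nonempty compact interval, and the index there is finite. This is [2, Theorem 5.9].

### Switching

Suppose instead that $\rho_3,\rho_4>1$ and $b_4>a_4$, but $b_3<a_3$. The mirror case follows by exchanging $3$ and $4$. By (5), a lap round $C_3$ now lowers $A_3$. Up to bounded errors in the depths, it replaces a slope $s>a_3$ by

$$\varphi(s)=b_3+\frac{s-a_3}{\rho_3}<s-(a_3-b_3).$$

No orbit in the open orthant converges to $C_3$. Such an orbit would leave $U_1$ infinitely often, at points accumulating only on $\gamma_{12}$. Along these points $A_3\to\infty$, by Lemma 5(b). Yet by (5), every late lap would lower $A_3$ by at least $1$. Hence all indices of $C_3$ are $-\infty$.

The loss sets of $C_4$ are unchanged. The loss set of $X$ on $\gamma_{12}$ is

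$$L=\bigcup_{n\ge0}\varphi^{-n}(J),$$

where $\varphi$ has domain $(a_3,\infty)$. The inequality for $\varphi$ makes this union locally finite, and it is closed because $a_3\in J$.

To check that $L$ is a loss set, pass to subsequences. If $A_3$ is bounded above, then capture and the distance condition are both equivalent to $A_4\to\infty$, by Lemma 5. If $A_3\to\infty$, then one lap changes neither capture nor the distance condition, and lowers the limiting slope by at least $a_3-b_3$. Finitely many laps reduce this case to the first.

### The $(B_2^+,B_2^+)$ network

Here the symmetries change the signs of $x_2,x_3,x_4$, and we work where these are positive. There are two nodes $\xi_a,\xi_b$ on the $x_1$-axis. The common connection runs from $\xi_a$ to $\xi_b$ in $P_{12}$, and the cycle $C_k$ returns in $P_{1k}$. The non-radial eigenvalues are $e_{a2},-c_{a3},-c_{a4}$ at $\xi_a$, and $-c_{b2},e_{b3},e_{b4}$ at $\xi_b$.

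The proof of Lemma 4 applies at both nodes, with $x_1$ as the radial coordinate. Formula (2) describes the passage at $\xi_b$, with $u_2'$ in place of $u_1'$. Formula (4) describes the passage at $\xi_a$, and step (3) is absent. Thus (5), Lemma 5 and the switching argument hold with

$$\rho_k=\frac{c_{b2}c_{ak}}{e_{bk}e_{a2}},\qquad a_k=\frac{e_{bl}}{e_{bk}},\qquad b_k=\frac{c_{al}}{c_{ak}}.$$

Assume, as in [2], that $\rho_3,\rho_4>1$, $a_3<1$ and $b_3\ne a_3$. Since $a_3a_4=b_3b_4=1$, the interval $J$ is a point, and exactly one cycle $C_k$ has $b_k>a_k$. We obtain:

- Both indices of the other cycle are $-\infty$.
- On the return connection of $C_k$, the loss sets are empty. The indices of $C_k$ and $X$ there are $+\infty$.
- On the common connection, the index of $C_k$ is $1/a_3-1>0$ if $k=3$, and $1-1/a_3<0$ if $k=4$.
- The two remaining loss sets of $X$ are discrete. Its indices there are positive, except in the non-generic case that one of these sets contains $1$.

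This is [2, Theorem A.1].

## 7. The classification

The following is [2, Proposition 3.1], under a weaker hypothesis; see [3, 12] for later classifications. The original proof uses several Poincaré–Bendixson arguments. The intermediate value theorem is enough.

As in [2], we start from Krupa and Melbourne's list of single cycles [9, Section 3.2]. A simple non-homoclinic cycle of type $B$ or $C$ in $\mathbb R^4$ is one of:

- $B_2^+$, with symmetry group $\mathbb Z_2^3$;
- $B_3^-$ or $C_4^-$, with group $\mathbb Z_2^4$;
- $C_2^-$, with group $\mathbb Z_2\ltimes\mathbb Z_2^4$.

For type $C$, the reflections in the group determine four coordinate axes. The cycle meets the closed positive orthant in a loop with one node on each axis, joined by saddle–sink connections in coordinate planes.

**Proposition 7.** *Let a network consist of two distinct cycles from this list with a common connection. Suppose that its nodes and the origin are the only equilibria on the coordinate axes. Then its type is $(B_2^+,B_2^+)$, $(B_3^-,B_3^-)$ or $(B_3^-,C_4^-)$. All three types occur.*

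*Proof.* The two cycles have the same symmetry group, so we need only exclude two cycles of type $C$.

Every node is a sink on its axis. Between two adjacent nodes on a half-axis, the vector field would change sign and produce a further equilibrium. So each half-axis carries just one node, and both cycles have the same nodes $\xi_1,\dots,\xi_4$.

A connection $\xi_i\to\xi_j$ is the unstable branch of a planar saddle, so it is unique in its quadrant. Label the first cycle $1\to2\to3\to4\to1$, with $1\to2$ common. The second must then be $1\to2\to4\to3\to1$. This makes $\xi_3$ both a saddle and a sink in $P_{34}$, a contradiction.

Equation (6) realizes $(B_3^-,B_3^-)$. It realizes $(B_3^-,C_4^-)$ when $\lambda_{ij}>0>\lambda_{ji}$ for $ij=12,23,34,41,31$. For $(B_2^+,B_2^+)$, take $(\mu_2,\mu_3,\mu_4)=(-1,3,4)$ and

$$
\dot x_1=(1-|x|^2)x_1-\sum_{j=2}^4\mu_jx_j^2,\qquad
\dot x_j=(1-|x|^2+\mu_jx_1)x_j\quad(j=2,3,4).
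$$

The unit circle in $P_{1j}$ is invariant, and on it $\dot x_1=-\mu_jx_j^2$. This gives a saddle–sink connection from $(-1,0,0,0)$ to $(1,0,0,0)$ in $P_{12}$, and return connections in $P_{13}$ and $P_{14}$. None of these vector fields has further equilibria on the axes. ∎

## References

1. W. Brannath, *Heteroclinic networks on the tetrahedron*, Nonlinearity 7 (1994).
2. S. B. S. D. Castro and A. Lohse, *Stability in simple heteroclinic networks in ℝ⁴*, Dynamical Systems 29 (2014); arXiv:1401.3993. Numbering follows the arXiv version.
3. S. B. S. D. Castro and A. Lohse, *Construction of heteroclinic networks in ℝ⁴*, arXiv:1504.05459.
4. M. Field and J. W. Swift, *Stationary bifurcation to limit cycles and heteroclinic cycles*, Nonlinearity 4 (1991).
5. L. Garrido-da-Silva and S. B. S. D. Castro, *Stability of quasi-simple heteroclinic cycles*, arXiv:1606.02592.
6. D. C. Groothuizen Dijkema, V. Kirk and C. M. Postlethwaite, *Analysis of dynamics near heteroclinic networks in ℝ⁴ with a projected map*, arXiv:2410.21486.
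7. J. Hofbauer, *Heteroclinic cycles in ecological differential equations*, Tatra Mt. Math. Publ. 4 (1994).
8. V. Kirk and M. Silber, *A competition between heteroclinic cycles*, Nonlinearity 7 (1994).
9. M. Krupa and I. Melbourne, *Asymptotic stability of heteroclinic cycles in systems with symmetry. II*, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004).
10. A. Lohse, *Stability of heteroclinic cycles in transverse bifurcations*, Physica D 310 (2015).
11. O. Podvigina and P. Ashwin, *On local attraction properties and a stability index for heteroclinic connections*, Nonlinearity 24 (2011); arXiv:1008.3063.
12. O. Podvigina and A. Lohse, *Simple heteroclinic networks in ℝ⁴*, arXiv:1802.05232.
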